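\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ve}{\mathbf{e}_1}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vp}{\varphi}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
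\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\title{Bragg scattering tomography with unknown attenuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the non-linear problem of Bragg Scattering Tomography (BST) for the fan-beam portal scanner of Webber and Miller. The unknowns are the differential cross section $f(q,\vx)$ and the attenuation coefficient $\mu(E,\vx)$. Both are smooth, and $\mu$ may depend on energy and position in an arbitrary way. We prove that, under explicit visibility conditions, the single scatter data alone determine both functions, in two and in three dimensions. The uniqueness is global, and the recovery is conditionally H\"older stable with every exponent less than one. We use no transmission data, and we assume no smallness, no analyticity and no relation between $f$ and $\mu$. The source and detector arrays and the energy window are finite. The proof rests on a Carleman estimate at the edge of the source fan.
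\end{abstract}

\maketitle

\section{Introduction}
In this paper we show that Bragg scatter data determine the scattering and the attenuation of an object simultaneously. We work with the baggage scanner modeled by Webber and Miller in \cite{WM}. Polychromatic fan-beam sources with opening angle $\beta$ lie on a line at one side of a tunnel, and a plane of energy-resolving detectors lies at the other side. Each row of detectors is collimated so that it sees a single line in the plane of the fan. A measurement is an integral, over the illuminated part of this line, of the differential cross section $f(q,\vx)$, where $q$ is the momentum transfer. The contribution of each scattering site is damped by the attenuation $\mu(E,\vx)$ along its own broken ray from source to detector.

Webber and Miller set $\mu=0$. The model is then linear and translation invariant, and they prove injectivity with the Fourier transform and Volterra equations. In \cite[section 8]{WM} they propose for further work the inversion of the non-linear model, with attenuation included, and quantitative stability. Attenuation is a real difficulty for this scanner because it is not known in advance. Transmission measurements with the same sources would only give limited angle data, from which $\mu$ cannot be recovered stably \cite{Q}.

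Our main result, Theorem \ref{main}, answers both questions for smooth coefficients. Let $\fB(f,\mu)$ denote the scatter data. Suppose that an edge of the fan sweeps the region of interest, that every relevant value of $q$ is measured at this edge, and that each point where $\mu$ is unknown scatters some photons of each measured energy towards the detectors (see Definition \ref{vis}). Then $\fB(f,\mu)$ determines $f$ and $\mu$. Moreover, for every $\alpha<1$ and every $k$,
\begin{equation}\label{intro}
\|\tilde f-f\|_{C^k}+\|\tilde\mu-\mu\|_{C^k}\leq C\,\|\fB(\tilde f,\tilde\mu)-\fB(f,\mu)\|_{L^2}^{\alpha},
\end{equation}
given an a priori bound, of any size, on finitely many derivatives. The two pairs need not be close. The theorem covers coefficients depending on $(x_1,x_2)$, as in \cite{WM}, with arbitrary detector offsets. It also covers three-dimensional objects carried through a scanner with parallel collimators.

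The proof has three parts. First, we label a measurement by the point where the edge of the fan meets the scanned line. For suitable detectors the measurement depends only on the coefficients in a convex cone with vertex at this point, so the non-linear problem is of Volterra type in space. Second, we prove a Carleman estimate for the linearization. The cross section is eliminated to leading order by comparing measurements with equal momentum transfer and different energies. This also eliminates the energy independent part of the incoming attenuation, and in three dimensions the outgoing attenuation is too weak to control that part. We recover it from lower order terms, where it appears multiplied by $\partial_qf$, that is, on the flanks of the Bragg peaks. Third, we show that the Carleman weight absorbs the non-linear terms whatever their size.

The literature on this scanner includes the microlocal analysis of the linear transform by Webber and Quinto \cite{WQ}, and the reconstruction method of \cite{WM2}, which treats attenuation as a modeling error. The closest results on joint recovery concern the broken ray transform \cite{FMS,KK,KK2} and its use for coherent scatter by Walker and O'Sullivan \cite{WO}. There each measurement isolates one broken ray, so that a logarithm makes the problem linear. This is not possible with a fan beam. We take from those papers the idea of removing the scattering density by comparing rays with a common vertex. For non-linear models of Compton imaging, Webber and Holman prove uniqueness for characteristic functions when the attenuation is proportional to the density \cite{WH1}, and for a source and an attenuation with disjoint supports \cite{WH2}. In the latter case the recovery of the attenuation is unstable. In the analogous identification problem of SPECT, uniqueness can fail \cite{St}. We know of no earlier uniqueness theorem for fan-beam BST with unknown attenuation.

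Several of our tools are classical. Exponential weights are standard for Volterra problems \cite{Bu}, and are combined with layer stripping in \cite{UV}. The choice of an extreme point of the support comes from Holmgren's theorem \cite[section 8.6]{Ho}. The use of interpolation to pass from a linear estimate with loss of derivatives to a non-linear one follows Stefanov and Uhlmann \cite{SU}.

The paper is arranged as follows. Section \ref{pre} contains notation and two lemmas on weighted norms. In section \ref{model} we describe the model and the visibility conditions. We analyze the linearized transform in section \ref{lin} and prove its Carleman estimate in section \ref{sep}. In section \ref{nonlin} we prove the main theorem and give scanner configurations to which it applies. The calculations concerning the Bragg angle are in appendix \ref{app}.

\section{Preliminary results and definitions}\label{pre}
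We use the following notation.
\begin{enumerate}[(i)]
\item The dimension is $n\in\{2,3\}$, $\ve$ is the first coordinate vector and $\partial_1=\partial/\partial x_1$.
\item $B(\vx,r)$ is an open ball, $K^\circ$ is the interior of $K$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.
\item Intervals have positive length, and $I\subset(0,\infty)$ is a fixed compact interval of energies.
\end{enumerate}

\begin{definition}\label{FL}
Fix $\vx_*\in\R^n$ and a unit vector $\nu$. For $\lambda\geq1$ and $\xi\in\R^n$ let
$$T(\vx)=\nu\cdot(\vx-\vx_*),\qquad \zeta=\lambda\nu+i\xi.$$
For a compactly supported function $g$ on $\R^n$ with values in a Hilbert space, let
$$\hat g(\zeta)=(2\pi)^{-n/2}\int g(\vx)e^{-\zeta\cdot(\vx-\vx_*)}\dd\vx.$$
We write $\|g\|_{\lambda,B}=\|e^{-\lambda T}g\|_{L^2(B)}$ and omit $B$ when $B=\R^n$. By Plancherel's theorem, $\|g\|_\lambda=\|\hat g\|_{L^2(\mathrm d\xi)}$. The operator with (operator valued) symbol $a(\vx,\zeta)$ is
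$$\Op(a)g(\vx)=(2\pi)^{-n/2}\int e^{\zeta\cdot(\vx-\vx_*)}a(\vx,\zeta)\hat g(\zeta)\dd\xi.$$
\end{definition}

Thus the translation $g\mapsto g(\cdot-\vy)$ has symbol $e^{-\zeta\cdot\vy}$. The next lemma is all the symbol calculus we need.

\begin{lemma}\label{symb}
Let $B_1$ be a ball centered at $\vx_*$ and let $\mathsf n_\zeta$ be seminorms. Suppose that $\|\partial_\vx^\gamma a(\vx,\zeta)v\|\leq\mathsf n_\zeta(v)$ for all $v$, all $\vx\in B_1$ and $|\gamma|\leq3$. Then, if $B(\vx_*,r)\subset B_1$,
$$\|\Op(a)g\|_{\lambda,B_1}+r^{-1}\|\Op(a-a(\vx_*,\cdot))g\|_{\lambda,B(\vx_*,r)}\leq C\|\mathsf n_\zeta(\hat g(\zeta))\|_{L^2(\mathrm d\xi)},$$
where $C$ depends only on $B_1$.
\end{lemma}
\begin{proof}
Let $g_{\vy}=\Op(a(\vy,\cdot))g$. The two functions to be estimated are $g_\vx(\vx)$ and $r^{-1}(g_\vx(\vx)-g_{\vx_*}(\vx))$. At $\vx$, each is bounded by the $C^1(B_1)$ norm of $\vy\mapsto g_\vy(\vx)$. Since $n\leq3$, this is at most $C$ times the $H^3(B_1)$ norm. Now square, integrate against $e^{-2\lambda T(\vx)}\mathrm d\vx$, and apply Plancherel's theorem for each $\vy$.
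\end{proof}

For a function $u(t,\vx)$ on $\R\times\R^n$, let $\mathcal F_t$ be the Fourier transform in $t$, with dual variable $\tau$. We set $\Lambda=(|\zeta_1|^2+\tau^2)^{1/2}$ and
$$|u|_{s,\lambda}=\|(|\zeta|^2+\tau^2)^{s/2}\mathcal F_t\hat u\|_{L^2},\qquad [u]_\lambda=\|\Lambda^{-1}\mathcal F_t\hat u\|_{L^2}\geq|u|_{-1,\lambda}.$$
For a function $m(E,\vx)$ on $I\times\R^n$ we set $|m|_{-1,\lambda}=\||\zeta|^{-1}\hat m\|_{L^2(I\times\R^n)}$.

\begin{lemma}\label{quad}
Let $g$ be smooth with compact support in $\R\times\R^n$ or in $I\times\R^n$. Then
$$\sup\, e^{-\lambda T}(|g|+|\partial_1g|)^2\leq C\lambda^{-1}|g|_{-1,\lambda}\|g\|_{H^{21}},\qquad\lambda\geq1.$$
\end{lemma}
\begin{proof}
An extension operator in $E$ which is bounded on $L^2$ and on $H^{21}$ reduces the second case to the first. By Sobolev embedding in dimension $n+1\leq4$, the left side is at most
$$C|g|^2_{4,\lambda/2}\leq C\lambda^{-12}|g|^2_{10,\lambda/2}\leq C\lambda^{-12}\sum_{|\gamma|=10}\int (e^{-\lambda T}\partial^\gamma g)\,\overline{\partial^\gamma g}\dd t\dd\vx.$$
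Apply Parseval's identity and the Cauchy--Schwarz inequality. Since $|\zeta|^2+\tau^2\leq\lambda^2\langle(\tau,\xi)\rangle^2$, each integral is at most $\lambda^{11}|g|_{-1,\lambda}\|g\|_{H^{21}}$.
\end{proof}

We also use the standard interpolation inequalities on bounded convex domains of dimension at most five,
\begin{equation}\label{interp}
\|g\|_{C^j}\leq C\|g\|_{C^0}^{1-j/N}\|g\|_{C^N}^{j/N}\quad(j\leq N),\qquad \|g\|_{C^1}\leq C\|g\|_{L^2}^{1/2}\|g\|_{C^8}^{1/2}.
\end{equation}

\section{The attenuated Bragg scattering model}\label{model}
\subsection{The physical model}\label{phys}
The tunnel is $\{|x_2|<1\}$. When the fan lies in the plane at height $x_3$ of the object, the line with coordinates $(x_2,x_3)$ is illuminated from $\vs=(s_1,-1,x_3)$ and observed from $\vd=(d_1,1,x_3+\Phi(x_2))$. We write the detector offset as $\Phi(x_2)=c(1-x_2)$ and treat two cases together.
\begin{itemize}
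\item $n=2$. The coefficients do not depend on $x_3$, and $c=c(x_2)\geq0$ is any smooth function. We then ignore the third coordinate of points and put $\nu_3=\zeta_3=0$. Lengths and angles are still measured in $\R^3$.
\item $n=3$. The coefficients depend on all three coordinates and $c\geq0$ is constant. This means that the collimation planes are parallel, as in the simulations of \cite[section 7]{WM}.
\end{itemize}
Let $b=\tan\frac\beta2$, where $0<\beta<\pi$. The single scatter intensity at energy $E$ is \cite[section 3.2]{WM}
\begin{equation}\label{fwd}
\fB(f,\mu)=\int_{|x_1-s_1|\leq b(1+x_2)}G\,f(E\sin\theta,\vx)\exp\Big(-\int_{L_{\vs\vx}}\mu(E,\cdot)-\int_{L_{\vx\vd}}\mu(E,\cdot)\Big)\dd x_1.
\end{equation}
Here $2\theta$ is the angle between $\vx-\vs$ and $\vd-\vx$, and $L_{\vs\vx}$, $L_{\vx\vd}$ are line segments. The factor $G$ collects the source intensity, the polarization and the solid angle. We allow any known smooth positive function $G(E,s_1,d_1,\vx)$.

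We take $f$ and $\mu$ to be real and smooth. As in \cite{WM}, $f(q,\vx)$ vanishes for $q$ outside an interval $\fE=[E_m,E_M]$ with $E_m>0$. In particular the integrand of \eqref{fwd} is smooth even where $\theta=0$. We will use the variable $t=\log q$, and we write
$$F(t,\vx)=f(e^t,\vx),\qquad J=\log\fE.$$

\subsection{Transition to edge coordinates}
From now on $\vx$ denotes the right endpoint of the illuminated segment, and $\kappa$ the slope of the ray from there to the detector. That is,
$$s_1=x_1-bp_-,\qquad d_1=x_1+\kappa p_+,\qquad\text{where}\quad p_-=1+x_2,\quad p_+=1-x_2.$$
We regard the data as a function of $(E,\kappa,\vx)$. The scattering sites are $\vx-r\ve$ for $0\leq r\leq2bp_-$. With $\vv=(b,1,0)$ and $\vv_\kappa=(\kappa,1,c)$, the incoming and outgoing rays of such a site consist of the points
\begin{equation}\label{ypm}
\boxed{\vy^-=\vx-r\Big(1-\frac\sigma{p_-}\Big)\ve-\sigma\vv,\qquad \vy^+=\vx-r\Big(1-\frac\sigma{p_+}\Big)\ve+\sigma\vv_\kappa,}
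\end{equation}
where $0\leq\sigma\leq p_-$ and $0\leq\sigma\leq p_+$ respectively. The length elements are $\ell^\pm\mathrm d\sigma$, with $\ell^-=|\vv-r\ve/p_-|$ and $\ell^+=|\vv_\kappa+r\ve/p_+|$. Let $\vp(\kappa,x_2,r)=\log\sin\theta$. Then \eqref{fwd} reads
\begin{equation}\label{fwd2}
\fB(f,\mu)=\int_0^{2bp_-}G\,F(\log E+\vp,\vx-r\ve)\,e^{-L\mu}\dd r,\qquad L\mu=\sum_\pm\ell^\pm\int_0^{p_\pm}\mu(E,\vy^\pm)\dd\sigma.
\end{equation}
For functions of $r$, a subscript $k$ denotes the $k$th derivative in $r$ at $r=0$. Thus $\vp_0=\vp|_{r=0}$ and $\vp_1=\partial_r\vp|_{r=0}$. We abbreviate $\ell^-_k$ to $\ell_k$.

The following facts about the Bragg angle are proved in appendix \ref{app}.

\begin{lemma}\label{geom}
Fix $x_2\in(-1,1)$. The functions $\vp_0$ and $\vp_1$ are real analytic in $\kappa\in(-\infty,b)$, and on this interval the following hold.
\begin{enumerate}[(i)]
\item $\partial_\kappa\vp_0<0$.
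\item $\vp_1$ is not constant.
\item Let $(a_0,a_1)\in\mathbb C^2\setminus\{0\}$ and define $H$ by $H(\vp_0(\kappa))=|\vv_\kappa|/(a_0+a_1\kappa)$. Then there is no interval on which $H''=aH'$ with a constant $a\in\mathbb C$. In particular $H$ is not constant on any interval.
\end{enumerate}
\end{lemma}

\subsection{Visibility and the Volterra structure}
Let $\Omega_0\subset\Omega$ be compact subsets of the open tunnel in $\R^n$. The cross section is unknown in $\Omega$ and the attenuation is unknown in $\Omega_0$. The case $\Omega_0=\Omega$ is allowed. We use the data on $I\times K\times U$, where $K\subset(-\infty,b)$ is a compact interval and $U$ is an open neighborhood of $\Omega$ with compact closure in the tunnel. Let $q_0(\kappa,x_2)=e^{\vp_0}$ be the sine of the Bragg angle at the edge of the fan.

\begin{definition}\label{vis}
The \emph{visibility conditions} are the following.
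\begin{enumerate}[label=(V\arabic*)]
\item For each $\vx\in\Omega$ and $q\in\fE$ there is $(E,\kappa)\in I^\circ\times K^\circ$ with $q=Eq_0(\kappa,x_2)$.
\item For each $\vx\in\Omega_0$ and $E\in I$ there is $\kappa\in K^\circ$ with $f(Eq_0(\kappa,x_2),\vx)\neq0$.
\end{enumerate}
\end{definition}

Condition (V1) concerns only the scanner. Some condition like (V2) is needed, since the data carry no information on $\mu$ when $f=0$. Simple sufficient conditions are given in Corollary \ref{design}.

We now fix a pair $(f,\mu)$ and assume (V1) and (V2). A \emph{perturbation} is a pair $\delta=(u,m)$ of real smooth functions with $\supp u\subset J\times\Omega$ and $\supp m\subset I\times\Omega_0$. It changes the data by
$$D\delta=\fB(\tilde f,\tilde\mu)-\fB(f,\mu),\qquad \tilde f(q,\vx)=f(q,\vx)+u(\log q,\vx),\quad\tilde\mu=\mu+m.$$

Let $\mathcal N$ be the set of unit vectors $\nu\in\R^n$ such that
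\begin{equation}\label{cone}
\nu_1>0,\qquad\nu\cdot\vv>0,\qquad\nu_1-b\nu_2>0,\qquad\nu\cdot\vv_\kappa<0\quad\text{for all }\kappa\in K.
\end{equation}
This set is open in the sphere. It contains the direction of $(1,-b',0)$ whenever $\max(0,\max K)<b'<b$. For $\nu\in\mathcal N$ there is $c_\nu>0$ such that
\begin{equation}\label{causal}
\boxed{T(\vy^\pm)\leq T(\vx)-c_\nu(r+\sigma),\qquad\vx\in U.}
\end{equation}
Indeed, this is clear from \eqref{ypm} if $\sigma\leq p_\pm/2$, and otherwise $r\leq C\sigma$. So the data at $\vx$ depend only on the coefficients in $\{T\leq T(\vx)\}$.

\section{The linearized transform}\label{lin}
In this section and the next we fix $\vx_*\in\Omega$ and $\nu\in\mathcal N$, and a ball $B_1$ centered at $\vx_*$ with closure in $U$. Constants may depend on these, on the scanner and on $(f,\mu)$, but not on $\lambda$, $\xi$ or $\delta$. Let
$$W=Ge^{-L\mu}>0,\qquad V=W\,F(\log E+\vp,\vx-r\ve).$$
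These are smooth functions of $(E,\kappa,\vx,r)$. The linearization of $D$ is
\begin{equation}\label{A}
A\delta=\int_0^{2bp_-}\big(W\,u(\log E+\vp,\vx-r\ve)-V\,Lm\big)\dd r.
\end{equation}
Let $r_0>0$ be small, and let $\chi\in C_c^\infty([0,r_0))$ equal $1$ on $[0,r_0/2]$. We truncate $A$ to $A^\flat\delta=Ru-S^-m-S^+m$, where
\begin{align*}
Ru&=\int_0^\infty\chi(r)W\,u(\log E+\vp,\vx-r\ve)\dd r,\\
S^\pm m&=\int_0^\infty\!\!\int_0^\infty\chi(r)\chi(\sigma)V\ell^\pm\,m(E,\vy^\pm)\dd r\dd\sigma.
\end{align*}
We consider $\delta$ supported over $B(\vx_*,r_0)$. Each truncated operator below moves supports by $O(r_0)$. Hence all the functions that we form from $\delta$ with these operators are supported over a ball $B=B(\vx_*,C_1r_0)\subset B_1$, with $C_1$ independent of $r_0$. Norms of data include integration over $I\times K$.

\subsection{The cross section term}
\begin{lemma}\label{Rlem}
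If $r_0$ is small enough, then $[u]_\lambda\leq C\|Ru\|_\lambda$ for all large $\lambda$ and all smooth $u$ supported in $J\times B$.
\end{lemma}
\begin{proof}
Let $t_*\in J$. By (V1) and Lemma \ref{geom}(ii) there are $\kappa^1,\kappa^2\in K^\circ$ such that, at $\vx_*$, we have $\exp(t_*-\vp_0(\kappa^j))\in I^\circ$ and the numbers $a_j=\vp_1(\kappa^j)$ are distinct. Since $a_1\neq a_2$, the two sets
$$\Gamma_j=\{\omega=(\tau,\xi_1):|\zeta_1-ia_j\tau|\geq3c_1\Lambda\}$$
cover $\R^2$ for some $c_1>0$ independent of $\lambda$. Choose neighborhoods $J_*$ of $t_*$ and $K_j$ of $\kappa^j$ so that, for all small $r_0$, we have $\exp(t-\vp_0)\in I$ and $|\partial_r\vp-a_j|\leq c_1$ whenever $t\in J_*$, $\kappa\in K_j$, $\vx\in B$ and $r\leq r_0$. Then
\begin{equation}\label{nonst}
|\zeta_1-i\tau\partial_r\vp|\geq2c_1\Lambda\quad\text{on }\Gamma_j.
\end{equation}

Fix $\vartheta\in C_c^\infty(J_*)$, $\kappa\in K_j$, and the coordinates of $\vx$ other than $x_1$. Putting $E=\exp(t-\vp_0)$, we have
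$$g(t,x_1):=\vartheta(t)\frac{Ru}{W_0}=\int_0^\infty w(t,x_1,r)\,u(t+\vp-\vp_0,x_1-r)\dd r.$$
After inserting a cutoff in $x_1$, the weight $w$ is smooth with compact support, and $w(t,x_1,0)u=\vartheta u$. In this proof a hat denotes the Fourier transform in $t$ combined with the transform of Definition \ref{FL} in $x_1$ alone. Let $\tilde w$ be the same transform of $w$ with $\lambda=0$. Then
$$\hat g(\omega)=\frac1{2\pi}\int k(\omega,\omega')\hat u(\omega')\dd\omega',\qquad k(\omega,\omega')=\int_0^\infty\tilde w(\omega-\omega',r)e^{-\zeta_1'r+i\tau'(\vp-\vp_0)}\dd r.$$
We claim that for $\omega\in\Gamma_j$,
\begin{equation}\label{kest}
\Big|k(\omega,\omega')-\frac{\tilde w(\omega-\omega',0)}{\zeta_1-i\tau\vp_1}\Big|\leq C\langle\omega-\omega'\rangle^{-3}\Lambda(\omega')^{-2}.
\end{equation}
Let $c_2>0$ be small. If $|\omega-\omega'|>c_2\Lambda(\omega')$, then \eqref{kest} holds because both terms on the left are $O(\langle\omega-\omega'\rangle^{-5})$. Otherwise, by \eqref{nonst}, the $r$ derivative of the exponent has modulus at least $c_1\Lambda(\omega')$. Its higher derivatives are $O(\Lambda(\omega'))$, and the exponential has modulus at most one. Two integrations by parts give \eqref{kest} with $\zeta_1'-i\tau'\vp_1$ in the denominator. The reciprocals of the two denominators differ by $O(|\omega-\omega'|\Lambda(\omega')^{-2})$, which proves the claim.

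Now $|\zeta_1-i\tau\vp_1|\leq C\Lambda$ and $\Lambda\geq\nu_1\lambda$. By \eqref{kest} and Young's inequality,
$$\|\Lambda^{-1}\widehat{\vartheta u}\|_{L^2(\Gamma_j)}\leq C\|\hat g\|_{L^2}+C\lambda^{-1}\|\Lambda^{-1}\hat u\|_{L^2}.$$
Square this, integrate over $\kappa\in K_j$ and over the remaining coordinates with their exponential weight, and sum over $j$. We obtain $[\vartheta u]_\lambda\leq C\|Ru\|_\lambda+C\lambda^{-1}[u]_\lambda$. The lemma follows on summing over a finite partition of unity on $J$ and taking $\lambda$ large.
\end{proof}

\subsection{The attenuation terms}
Write $m=\bar m+m'$, where $\bar m(\vx)$ is the mean of $m$ over $E\in I$. To leading order, the effect of $\bar m$ on the incoming rays can be imitated by a change in $f$. We remove this ambiguity by a change of unknown. Let
\begin{equation}\label{gauge}
\boxed{\tilde u=u-F\,Q\bar m,\qquad Q\bar m=\partial_1\int_0^\infty\!\!\int_0^\infty\chi(r)\chi(\sigma)\ell^-\,\bar m(\vy^-)\dd r\dd\sigma.}
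\end{equation}
Then $\tilde u$ is supported in $J\times B$, and
\begin{equation}\label{split}
A^\flat\delta=R\tilde u-\cS m,\qquad \cS m=S^-m'+S^+m+S^0\bar m,\qquad S^0\bar m=S^-\bar m-R(FQ\bar m).
\end{equation}
To describe the symbol of $\cS$ we set
$$\zeta_0=\zeta\cdot\vv,\qquad\zeta_\kappa=-\zeta\cdot\vv_\kappa,\qquad\zeta_\perp=\zeta_1-b\zeta_2,\qquad\rho=(|\zeta_1|^2+|\zeta_2+c\zeta_3|^2)^{1/2}.$$
These do not depend on $\vx$. By \eqref{cone}, the real parts of $\zeta_0$, $\zeta_1$, $\zeta_\kappa$ and $\zeta_\perp$ are at least $\lambda/C$. Let $\mathbb H$ be the Hilbert space of triples $z=(z_1,z_2,z_3)\in L^2(I)\times L^2(I)\times\mathbb C$ with $\int_Iz_1=0$. For $m\in L^2(I)$ define
\begin{equation}\label{Z}
Z(\zeta)m=\Big(\frac{\ell_0m'}{\zeta_0},\ \frac m\rho,\ \frac{\zeta_\perp\bar m}{\ell_0\zeta_1^2\zeta_0^2}\Big)\in\mathbb H,\qquad h_\zeta(\kappa)=\frac\rho{\zeta_\kappa}.
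\end{equation}
For a function or distribution $h(\kappa)$ define
\begin{equation}\label{Pi}
\boxed{\Pi(\vx,h)z=V_0\,\big(z_1(E)+|\vv_\kappa|h(\kappa)z_2(E)\big)+\frac{V_1}{p_-}\,z_3.}
\end{equation}

\begin{lemma}\label{Slem}
For $\vx\in B_1$, $m\in L^2(I)$ and $|\gamma|\leq4$, the symbol $\cS(\vx,\zeta)$ of $\cS$ satisfies
\begin{align}
\|\partial_\vx^\gamma\cS(\vx,\zeta)m\|_{L^2(I\times K)}&\leq C\lambda^{-1}\|Z(\zeta)m\|,\label{S1}\\
\big\|\partial^\gamma_\vx\big(\zeta_1\cS(\vx,\zeta)m-\Pi(\vx,h_\zeta)Z(\zeta)m\big)\big\|_{L^2(I;L^1(K))}&\leq C\lambda^{-1}\|Z(\zeta)m\|.\label{S2}
\end{align}
Here $C$ may depend on $r_0$.
\end{lemma}
\begin{proof}
If $a\in C_c^\infty([0,\infty)^2)$ and $w,w'$ have positive real parts, then integration by parts in each variable gives
\begin{equation}\label{sector}
\int_0^\infty\!\!\int_0^\infty a(r',\sigma)e^{-wr'-w'\sigma}\dd r'\dd\sigma=\frac{a(0,0)+O(|w|^{-1}+|w'|^{-1})}{ww'}.
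\end{equation}
The substitution $r'=r(1-\sigma/p_\pm)$ puts the symbols of $S^-$ and $S^+$ in this form, with $(w,w')=(\zeta_1,\zeta_0)$ and $(\zeta_1,\zeta_\kappa)$. After it, $\vx$ appears only in the smooth amplitude. So all the expansions below may be differentiated in $\vx$.

\emph{The term $S^-m'$.} Its symbol is $(V_0\ell_0+O(\lambda^{-1}))/(\zeta_1\zeta_0)$. This gives the term with $z_1$ in \eqref{Pi}, with the stated bounds.

\emph{The term $S^+m$.} Its symbol is $(V_0|\vv_\kappa|+O(|\zeta_1|^{-1}+|\zeta_\kappa|^{-1}))/(\zeta_1\zeta_\kappa)$. This gives the term with $z_2$, provided that
\begin{equation}\label{rho}
\frac1{|\zeta_1\zeta_\kappa|}\leq\frac C{\lambda\rho},\qquad\int_K\frac{\mathrm d\kappa}{|\zeta_\kappa|^2}\leq\frac C{\lambda\rho}.
\end{equation}
The first bound follows from $\rho\leq C(|\zeta_1|+|\zeta_\kappa|)$. If $|\zeta_1|/\rho$ is small, then $|\zeta_\kappa|\geq\rho/2$ and the second bound is clear. Otherwise we use $|\zeta_\kappa|^2\geq C^{-1}(\lambda^2+|\zeta_1|^2(\kappa-\kappa_*)^2)$, where $\kappa_*$ is the real part of the zero of $\kappa\mapsto\zeta_\kappa$. The integral is then at most $C/(\lambda|\zeta_1|)\leq C/(\lambda\rho)$.

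\emph{The term $S^0\bar m$.} Denote the symbol of $S^-$ by $\Sigma[V]$. The symbol of $Q$ is $\zeta_1\Sigma[1]$, which does not depend on $x_1$. Hence the symbol of $S^0$ is exactly
$$S^0(\vx,\zeta)=\Sigma[V]-\zeta_1\Sigma[1]\int_0^\infty\chi(r)Ve^{-\zeta_1r}\dd r.$$
Let
$$X_k=\int_0^\infty\chi(\sigma)\Big(1-\frac\sigma{p_-}\Big)^{-k}e^{-\zeta_0\sigma}\dd\sigma=\frac1{\zeta_0}+\frac k{p_-\zeta_0^2}+O(|\zeta_0|^{-3}).$$
Integrating by parts three times in $r'$, and applying \eqref{sector} to the remainder, gives
$$\Sigma[V]=\sum_{k=0}^2\frac{(V\ell^-)_kX_{k+1}}{\zeta_1^{k+1}}+O(|\zeta_1|^{-4}|\zeta_0|^{-1}).$$
The same holds with $V$ replaced by $1$. Also $\int_0^\infty\chi Ve^{-\zeta_1r}\mathrm dr=\sum_{k=0}^2V_k\zeta_1^{-k-1}+O(|\zeta_1|^{-4})$. When we multiply out, all the terms containing $V_0$ cancel, and we find
\begin{align*}
S^0(\vx,\zeta)&=\frac{V_1\ell_0(X_2-X_1)}{\zeta_1^2}+\frac{V_2\ell_0(X_3-X_1)+V_1\ell_1(2X_3-X_2)}{\zeta_1^3}+O(|\zeta_1|^{-4}|\zeta_0|^{-1})\\
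&=\frac1{\zeta_1^3\zeta_0^2}\left[V_1\Big(\frac{\ell_0\zeta_1}{p_-}+\ell_1\zeta_0\Big)+O\Big(\frac{|\zeta_1|}{|\zeta_0|}+1+\frac{|\zeta_0|}{|\zeta_1|}\Big)\right].
\end{align*}
Now $\ell_0^2=1+b^2$, $\ell_1=-b/(p_-\ell_0)$ and $\ell_0^2\zeta_1-b\zeta_0=\zeta_\perp$. So the factor multiplying $V_1$ is $\zeta_\perp/(p_-\ell_0)$. The same identity gives $|\zeta_1|\leq C(|\zeta_0|+|\zeta_\perp|)$ and, as $b>0$, $|\zeta_0|\leq C(|\zeta_1|+|\zeta_\perp|)$. Therefore the error in the square bracket is $O(|\zeta_\perp|/\lambda)$, and
\begin{equation}\label{S0}
\boxed{S^0(\vx,\zeta)=\frac{\zeta_\perp}{\ell_0\zeta_1^3\zeta_0^2}\Big(\frac{V_1}{p_-}+O(\lambda^{-1})\Big).}
\end{equation}
This gives the term with $z_3$ and completes the proof.
\end{proof}

\section{Separating attenuation from scatter}\label{sep}
\subsection{Comparing energies at equal momentum transfer}
To leading order, $R\tilde u/W_0$ depends on $(E,\kappa)$ only through $t=\log E+\vp_0$. We now construct functionals which annihilate such functions but detect every $z\in\mathbb H$. By Lemma \ref{geom}(i) we may solve $t=\log E+\vp_0$ for $\kappa=\kappa(E,t)$. For a function $g(E,\kappa)$ we write $g^\sharp(E,t)=(g/W_0)(E,\kappa(E,t))$. These depend on the parameter $\vx$.

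\begin{definition}
A \emph{window} is a product $I'\times J'$ of a compact interval $I'\subset I$ and an open interval $J'$, such that $t-\log E\in\vp_0(K^\circ)$ at $\vx=\vx_*$ for all $(E,t)\in I'\times J'$. A \emph{test} consists of a window and a function $\psi\in C_c^\infty(J')$. It acts by
$$\cT_\vx g(E,E')=\int\psi(t)\big(g^\sharp(E,t)-g^\sharp(E',t)\big)\dd t,\qquad E,E'\in I'.$$
For a finite family of tests, $\cT_\vx$ takes values in the direct sum of the spaces $L^2(I'\times I')$.
\end{definition}

For $\vx$ near $\vx_*$ and $E\in I'$ we have
\begin{equation}\label{Psi}
\int\psi(t)g^\sharp(E,t)\dd t=\int_K\Psi\,g(E,\kappa)\dd\kappa,\qquad\Psi=\frac{\psi(\log E+\vp_0)\,|\partial_\kappa\vp_0|}{W_0}.
\end{equation}
The function $\Psi(E,\kappa,\vx)$ is smooth and vanishes for $\kappa$ outside a compact subset of $K^\circ$. Hence $\cT_\vx$ and its $\vx$ derivatives are bounded on $L^2(I;L^1(K))$. Also $\cT_\vx\Pi(\vx,h)$ and its $\vx$ derivatives are bounded operators on $\mathbb H$, which depend continuously in norm on $h\in H^{-2}(K^\circ)$.

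Let $\cH$ be the closure in $H^{-2}(K^\circ)$ of the set of all $h_\zeta$. We have $h_\zeta=1/(a_0+a_1\kappa)$, where $|a_0|^2+|a_1|^2=1$ and the denominator has positive real part on $K$. If $|a_1|$ is small, then $|h_\zeta|\leq2$. Otherwise $h_\zeta=a_1^{-1}\partial_\kappa\log(a_0+a_1\kappa)$, and the principal logarithm is uniformly bounded in $L^2(K)$. So the $h_\zeta$ are bounded in $H^{-1}(K^\circ)$, and $\cH$ is compact. Passing to a limit in $(a_0,a_1)$ shows that each $h\in\cH$ has the form $1/(a_0+a_1\kappa)$ away from at most one exceptional point.

\begin{theorem}\label{ell}
Let $\vx_*\in\Omega_0$. There are a finite family of tests and $c_0>0$ such that
$$\|\cT_{\vx_*}\Pi(\vx_*,h)z\|\geq c_0\|z\|\qquad\text{for all }h\in\cH,\ z\in\mathbb H.$$
\end{theorem}
\begin{proof}
We evaluate everything at $\vx_*$. Fix $h\in\cH$ and define $H$ by $H(\vp_0(\kappa))=|\vv_\kappa|h(\kappa)$. From the definition of $V$,
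\begin{equation}\label{sharp}
\begin{split}
(\Pi z)^\sharp(E,t)={}&F(t)\big(z_1(E)+H(t-\log E)z_2(E)\big)\\
&+\frac{z_3}{p_-}\Big(\vp_1\,\partial_tF(t)+\frac{W_1}{W_0}F(t)-\partial_1F(t)\Big),
\end{split}
\end{equation}
where $\vp_1$, $W_0$ and $W_1$ are evaluated at $\kappa=\kappa(E,t)$.

We first show that $z=0$ if every test annihilates $\Pi z$. Using a countable dense set of functions $\psi$, we find for each window a set $I''$ of full measure in $I'$ such that the distribution $(\Pi z)^\sharp(E,\cdot)$ on $J'$ is the same for all $E\in I''$.

By (V2), $F$ does not vanish identically. Let $t_*\in J$ be a boundary point of $\{F\neq0\}$. By (V1) there is a window with $t_*\in J'$. By Lemma \ref{geom}(ii) we can choose $E,E'\in I''$ such that $\kappa(E,t_*)$ and $\kappa(E',t_*)$ are not exceptional and give different values of $\vp_1$. Subtract the two expressions \eqref{sharp}. The term $\partial_1F$ cancels, and we obtain
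$$|z_3|\,|\partial_tF(t)|\leq C|F(t)|\qquad\text{for $t$ near }t_*.$$
We have $F(t_*)=0$, and $F$ does not vanish identically near $t_*$. By Gronwall's inequality this forces $z_3=0$.

Next let $E_0\in I$. By (V2) there is a window such that $I'$ is a neighborhood of $E_0$ in $I$ and $F$ has no zero in $J'$. Dividing \eqref{sharp} by $F$ and differentiating in $t$ gives
$$z_2(E)H'(t-\log E)=z_2(E')H'(t-\log E')\quad\text{on }J',\qquad E,E'\in I''.$$
Suppose that $z_2(E)\neq0$ for some $E\in I''$. By Lemma \ref{geom}(iii) there is $t\in J'$ such that $H$ is analytic near $t-\log E$ and $H'(t-\log E)\neq0$. Taking logarithmic derivatives in $t$ and letting $E'$ vary near $E$, we find that $H''/H'$ is constant on an interval. This contradicts Lemma \ref{geom}(iii). So $z_2=0$ on $I''$, and by \eqref{sharp} $z_1$ is constant there. Since $E_0$ was arbitrary and $z_1$ has mean zero, $z=0$.

We now make this quantitative. For $E_0$ and its window as above, the distributions $F$ and $FH(\cdot-\log E_0)$ are linearly independent on $J'$. Choose $\psi^1,\psi^2\in C_c^\infty(J')$ dual to them. The $2\times2$ matrix $\mathsf M(E)$ with rows
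$$\big(\langle F,\psi^j\rangle,\ \langle FH(\cdot-\log E),\psi^j\rangle\big),\qquad j=1,2,$$
is continuous and equals the identity at $E_0$. After shrinking $I'$, it has a bounded inverse on $I'$. If we apply these two tests to $\Pi z$ and average over $E'$, we get $\mathsf M(E)(z_1(E),z_2(E))^{\mathsf T}$ plus a bounded finite rank operator applied to $z$. Covering $I$ by finitely many such intervals yields a finite family of tests with
$$\|z\|\leq C\|\cT\Pi z\|+\|\mathsf Kz\|,$$
where $\mathsf K$ is bounded and has finite rank. Thus $\cT\Pi$ has closed range and finite dimensional kernel, and this remains true if we add tests. By the first part of the proof, finitely many more tests make $\cT\Pi$ injective, and hence bounded below.

With this family of tests, the lower bound persists in a neighborhood of $h$ in $\cH$. We cover $\cH$ by finitely many such neighborhoods and take the union of their families.
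\end{proof}

\subsection{The Carleman estimate}
We write $|\delta|_{-1,\lambda}=|u|_{-1,\lambda}+|m|_{-1,\lambda}$, and for data we write
$$\|g\|^{(1)}_\lambda=\|g\|_{\lambda,B}+\|\partial_1g\|_{\lambda,B}.$$

\begin{theorem}\label{carl}
If $r_0$ is small enough, there are $C$ and $\lambda_0$ such that
$$|\delta|_{-1,\lambda}\leq C\|A^\flat\delta\|^{(1)}_\lambda$$
for all $\lambda\geq\lambda_0$ and all perturbations $\delta$ supported over $B(\vx_*,r_0)$.
\end{theorem}
\begin{proof}
If $\vx_*\notin\Omega_0$, then $m=0$ for small $r_0$ and Lemma \ref{Rlem} applies. So let $\vx_*\in\Omega_0$. Take the tests of Theorem \ref{ell}, and shrink $B_1$ so that \eqref{Psi} holds on its closure. The tests, $c_0$ and $B_1$ do not depend on $r_0$. We write $\cT$ for the operator which applies $\cT_\vx$ at each $\vx$. Let
$$\cZ=\|Z(\zeta)\hat m\|_{L^2(\mathrm d\xi;\mathbb H)},\qquad\cP(\vx,\zeta)=\zeta_1\cT_\vx\cS(\vx,\zeta).$$
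By \eqref{S2}, $\cP=\cT_\vx\Pi(\vx,h_\zeta)Z(\zeta)$ up to an error of size $C(r_0)\lambda^{-1}$ relative to the norm $\|Z(\zeta)\,\cdot\,\|$. So, for $\lambda$ large depending on $r_0$, and for $v\in L^2(I)$ and $|\gamma|\leq3$,
$$\|\cP(\vx_*,\zeta)v\|\geq\frac{c_0}2\|Z(\zeta)v\|,\qquad\|\partial_\vx^\gamma\cP(\vx,\zeta)v\|\leq C_2\|Z(\zeta)v\|,$$
where $C_2$ does not depend on $r_0$. The operator $\Op(\cP(\vx_*,\cdot))$ is a convolution whose kernel is supported within $O(r_0)$ of the origin. It therefore maps $m$ to a function supported over $B$. By Plancherel's theorem and Lemma \ref{symb},
$$\frac{c_0}2\cZ\leq\|\Op(\cP(\vx_*,\cdot))m\|_{\lambda,B}\leq\|\Op(\cP)m\|_{\lambda,B}+C_3r_0\cZ,$$
with $C_3$ independent of $r_0$. We now fix $r_0$ so small that $C_3r_0\leq c_0/4$, that Lemma \ref{Rlem} holds, and that $\partial_\kappa\vp<0$ for $\kappa\in K$, $\vx\in B_1$ and $r\leq r_0$. The symbol of $\partial_1\cT\cS$ is $\cP+\partial_1(\cT_\vx\cS(\vx,\zeta))$. By \eqref{S1} and Lemma \ref{symb}, the second term contributes $O(\lambda^{-1}\cZ)$. Using \eqref{split}, we get for large $\lambda$
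\begin{equation}\label{step1}
\cZ\leq C\|\partial_1\cT\cS m\|_{\lambda,B}\leq C\|A^\flat\delta\|_\lambda^{(1)}+C\|\partial_1\cT R\tilde u\|_{\lambda,B}.
\end{equation}

To bound the last term, substitute $t=\log E+\vp(\kappa,x_2,r)$ for $\kappa$ in \eqref{Psi}. This gives
$$\int_K\Psi\,R\tilde u\dd\kappa=\int_0^\infty\!\!\int_\R k(E,t,\vx,r)\,\tilde u(t,\vx-r\ve)\dd t\dd r,\qquad k=\frac{\chi\Psi W}{|\partial_\kappa\vp|}.$$
The kernel $k$ is smooth, has compact support in $(t,r)$, and satisfies $k(E,t,\vx,0)=\psi(t)$. So the kernel $k(E,\cdot)-k(E',\cdot)$ of $\cT R$ vanishes at $r=0$. Its Laplace transform in $r$ is then $O(|\zeta_1|^{-2})$ in $H^1(\R_t)$, together with its $\vx$ derivatives. Thus the symbol of $\partial_1\cT R$, applied to a function $v(t)$, is bounded by
$$C|\zeta_1|^{-1}\|v\|_{H^{-1}(\R)}\leq C\|\Lambda^{-1}\mathcal F_tv\|_{L^2},$$
and the same is true of its $\vx$ derivatives. Lemma \ref{symb} and \eqref{step1} give
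\begin{equation}\label{step2}
\cZ\leq C\|A^\flat\delta\|_\lambda^{(1)}+C[\tilde u]_\lambda.
\end{equation}
On the other hand, by Lemma \ref{Rlem}, \eqref{split}, \eqref{S1} and Lemma \ref{symb},
\begin{equation}\label{step3}
[\tilde u]_\lambda\leq C\|A^\flat\delta\|_{\lambda,B}+C\|\cS m\|_{\lambda,B}\leq C\|A^\flat\delta\|_\lambda^{(1)}+C\lambda^{-1}\cZ.
\end{equation}
For large $\lambda$, \eqref{step2} and \eqref{step3} imply $\cZ+[\tilde u]_\lambda\leq C\|A^\flat\delta\|_\lambda^{(1)}$.

It remains to return to $\delta$. Since $\rho\leq C|\zeta|$, the second component of \eqref{Z} gives $|m|_{-1,\lambda}\leq C\cZ$. Multiply the symbol of $\bar m\mapsto FQ\bar m$ by a cutoff equal to one on $B$. It then has compact support in $(t,\vx)$, and its $(t,\vx)$ derivatives are bounded uniformly in $\zeta$. So on the Fourier side this operator has a kernel of size $O(\langle\tau\rangle^{-1}\langle\xi-\xi'\rangle^{-n-2})$. As $|\zeta'|\leq2|\zeta|\langle\xi-\xi'\rangle$, Young's inequality gives $|FQ\bar m|_{-1,\lambda}\leq C|m|_{-1,\lambda}$. Hence $|u|_{-1,\lambda}\leq[\tilde u]_\lambda+C\cZ$, which completes the proof.
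\end{proof}

\section{The non-linear problem}\label{nonlin}
\subsection{Global uniqueness and stability}
We first show that the Carleman estimate holds for the non-linear map, for perturbations of any size.

\begin{theorem}\label{ncarl}
Let $\vx_*\in\Omega$ and $\nu\in\mathcal N$. There are $\eta>0$ and $C$, and for each $M$ there is $\lambda_0(M)$, such that
\begin{equation}\label{NC}
|\delta|_{-1,\lambda}\leq C\|D\delta\|_\lambda^{(1)}+Ce^{-\lambda\eta}\|\delta\|_{C^1}
\end{equation}
for all $\lambda\geq\lambda_0(M)$ and all perturbations $\delta$ supported over $B(\vx_*,\eta)$ with $\|\delta\|_{C^{21}}\leq M$.
\end{theorem}
\begin{proof}
Take $r_0$ from Theorem \ref{carl} and let $\eta=\min(r_0,c_\nu r_0/4)$. The operator $A-A^\flat$ involves only points with $r+\sigma\geq r_0/2$. Since $T\geq-\eta$ on the support of $\delta$, \eqref{causal} shows that $(A-A^\flat)\delta$ is supported in $\{T\geq\eta\}$. Hence
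$$\|(A-A^\flat)\delta\|^{(1)}_\lambda\leq Ce^{-\lambda\eta}\|\delta\|_{C^1}.$$
By \eqref{fwd2} and \eqref{A},
$$D\delta-A\delta=\int_0^{2bp_-}\Big(W\,u(\log E+\vp,\vx-r\ve)\big(e^{-Lm}-1\big)+V\big(e^{-Lm}-1+Lm\big)\Big)\dd r.$$
Note that $\partial_1$ commutes with $L$ and that $\vp$ does not depend on $x_1$. So at $\vx$, this expression and its $\partial_1$ derivative are bounded by $C_M$ times the supremum of $(|\delta|+|\partial_1\delta|)^2$ over $\{T\leq T(\vx)\}$. On that set $e^{-\lambda T(\vx)}\leq e^{-\lambda T}$. By Lemma \ref{quad},
$$\|D\delta-A\delta\|_\lambda^{(1)}\leq C_M\sup\,e^{-\lambda T}(|\delta|+|\partial_1\delta|)^2\leq C_M\lambda^{-1}|\delta|_{-1,\lambda}.$$
We insert these two bounds in Theorem \ref{carl} and absorb the second by taking $\lambda$ large.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{main}
Let $n\in\{2,3\}$ and let the scanner be as in section \ref{phys}. Let $f$ and $\mu$ be smooth, with $f=0$ for $q\notin\fE$, and assume the visibility conditions \textup{(V1)} and \textup{(V2)}. Let $(\tilde f,\tilde\mu)$ denote any smooth pair with $\supp(\tilde f-f)\subset\fE\times\Omega$ and $\supp(\tilde\mu-\mu)\subset I\times\Omega_0$, where $\mu$ and $\tilde\mu$ are regarded as functions on $I\times\R^n$.
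\begin{enumerate}[(i)]
\item If $\fB(\tilde f,\tilde\mu)=\fB(f,\mu)$ on $I\times K\times U$, then $\tilde f=f$ and $\tilde\mu=\mu$.
\item For every $\alpha\in(0,1)$ and every integer $k\geq0$ there is $N$ with the following property. For each $M$ there is $C$ such that
\begin{equation}\label{stab}
\boxed{\|\tilde f-f\|_{C^k}+\|\tilde\mu-\mu\|_{C^k}\leq C\,\|\fB(\tilde f,\tilde\mu)-\fB(f,\mu)\|^\alpha_{L^2(I\times K\times U)}}
\end{equation}
whenever $\|\tilde f-f\|_{C^N}+\|\tilde\mu-\mu\|_{C^N}\leq M$.
\end{enumerate}
The numbers $N$ and $C$ may depend on $(f,\mu)$ and on the geometry, but not on $(\tilde f,\tilde\mu)$.
\end{theorem}
\begin{proof}
It suffices to prove (ii). For a perturbation $\delta\neq0$ let $\varepsilon=\|D\delta\|_{L^2(I\times K\times U)}$ and $P=\|\delta\|_{C^{21}}$. If $P\leq M$, then \eqref{fwd2} shows that $\|D\delta\|_{C^8}\leq C_MP$, and in particular $\varepsilon\leq C_MP$.

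Call a quantity $\Theta=\Theta(\delta)\geq0$ \emph{controlled} if there is $a\in(0,1]$, independent of $M$, such that for every $M$
$$\Theta\leq C_M\,\varepsilon^aP^{1-a}\qquad\text{whenever }P\leq M.$$
The exponent $a$ can always be decreased, so finite sums of controlled quantities are controlled. If $\Theta$ is controlled, so is $\Theta^aP^{1-a}$ for $0<a\leq1$. By \eqref{interp}, the $C^1$ norm of $D\delta$ over any ball in $U$ is controlled.

Let $Y$ be the set of points of $\R^n$ which have no neighborhood over which $\sup|\delta|$ is controlled. It is a compact subset of $\Omega$. By \eqref{interp}, the $C^1$ norm of $\delta$ is controlled over any compact set disjoint from $Y$. We claim that $Y$ is empty.

Suppose not. Fix $\nu_0\in\mathcal N$ and a large number $s$, and let $\vx_*$ be a point of $Y$ farthest from $s\nu_0$. Let $\nu$ be the unit vector in the direction of $s\nu_0-\vx_*$. For $s$ large enough, $\nu\in\mathcal N$. For $\vy\in Y$ we have $|\vy-\vx_*|^2\leq2(\vy-\vx_*)\cdot(s\nu_0-\vx_*)$, so $T>0$ on $Y\setminus\{\vx_*\}$. Take $\eta$ from Theorem \ref{ncarl}, and choose $\eta'\in(0,\eta/2)$ such that
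$$T>2\eta'\quad\text{on }Y\setminus B(\vx_*,\eta/2).$$
Let $\delta_*=\vartheta\delta$, where $\vartheta\in C_c^\infty(B(\vx_*,\eta))$ equals $1$ on $B(\vx_*,\eta/2)$. By the choice of $\eta'$, the $C^1$ norm of $\delta-\delta_*$ over $\{T\leq2\eta'\}$ is controlled. By \eqref{fwd2} and \eqref{causal}, $D\delta-D\delta_*$ and its $\partial_1$ derivative are then controlled over $B\cap\{T\leq2\eta'\}$. Hence the supremum $\Theta$ of $|D\delta_*|+|\partial_1D\delta_*|$ over this set is controlled. Over the rest of $B$ this function is at most $C_MP$. Applying \eqref{NC} to $\delta_*$ gives
$$|\delta_*|_{-1,\lambda}\leq C_M\big(e^{\lambda r_1}\Theta+e^{-2\lambda\eta'}P\big),\qquad\lambda\geq\lambda_1(M),$$
where $r_1$ is the radius of $B$. Over $B(\vx_*,\eta')$ we have $\delta=\delta_*$ and $T\leq\eta'$. There Lemma \ref{quad} gives
$$|\delta|^2\leq C_M\big(e^{\lambda(r_1+\eta')}\Theta P+e^{-\lambda\eta'}P^2\big).$$
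Choose $\lambda$ so that $e^{\lambda(r_1+2\eta')}=P/\Theta$, letting $\lambda\to\infty$ if $\Theta=0$. This yields
$$|\delta|^2\leq C_MP^2(\Theta/P)^{\eta'/(r_1+2\eta')}\quad\text{over }B(\vx_*,\eta').$$
If the chosen $\lambda$ is less than $\lambda_1(M)$, then $\Theta/P$ is bounded below and the same inequality is trivial. So $\sup|\delta|$ is controlled near $\vx_*$, which contradicts $\vx_*\in Y$.

Thus $Y$ is empty. By compactness of $\Omega$ there is $a\in(0,1]$, independent of $M$, such that
\begin{equation}\label{hom}
\|\delta\|_{C^0}\leq C_M\,\varepsilon^a\|\delta\|_{C^{21}}^{1-a}.
\end{equation}
Now suppose that $\|\delta\|_{C^N}\leq M$, where $N>\max(21,k)$. By \eqref{interp}, $\|\delta\|_{C^{21}}\leq C_M\|\delta\|_{C^0}^{1-21/N}$. We insert this in \eqref{hom}, solve for $\|\delta\|_{C^0}$, and use \eqref{interp} once more. The result is
$$\|\delta\|_{C^k}\leq C_M\,\varepsilon^{\alpha_N},\qquad\alpha_N=\frac{a(1-k/N)}{a+21(1-a)/N}.$$
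Since $\alpha_N\to1$ as $N\to\infty$ and $\varepsilon\leq C_M$, this proves \eqref{stab}.
\end{proof}

\begin{remark}\label{sharpness}
Suppose that $\Omega_0$ has interior points. The exponent $\alpha=1$ is not possible in \eqref{stab}. To see this, take $m=0$ and $u=j^{-N}u_*(t,\vx)\cos(jx_1)$, with a fixed bump function $u_*$. These perturbations are bounded in $C^N$ and have size $j^{-N}$ in $C^0$. By the Riemann--Lebesgue lemma, $\|D\delta\|_{L^2}=o(j^{-N})$ as $j\to\infty$.

The sharp edge of the fan is essential for \eqref{stab}. Suppose that the beam profile is instead smooth, so that $G$ vanishes to infinite order at $r=0$ and $r=2bp_-$. Take $u=0$ and $m=j^{-N}m_*(\vx)\cos(jx_1)$. The factors $1-\sigma/p_\pm$ in \eqref{ypm} are bounded below when $\vy^\pm\in\supp m_*$. Integration by parts in $r$ then shows that $A\delta$ decays faster than any power of $j$. Hence $D\delta=O(j^{-2N})$, and \eqref{stab} fails for every $\alpha>1/2$.
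\end{remark}

\subsection{Consequences for the machine design}
The visibility conditions can be met with a wide range of detectors and a narrow range of energies, or the other way around.

\begin{corollary}\label{design}
Conditions \textup{(V1)} and \textup{(V2)}, and hence the conclusions of Theorem \ref{main}, hold in each of the following cases.
\begin{enumerate}[(a)]
\item We have $\fE\subset Eq_0(K^\circ,x_2)$ for all $E\in I$ and $\vx\in\Omega$, and $f(\cdot,\vx)$ is not identically zero for any $\vx\in\Omega_0$.
\item The angle $\beta$, the constant slope $c$ and the interval $K\subset(-\infty,b)$ are arbitrary, $I=\fE/q_0(\kappa_*)$ for some $\kappa_*\in K^\circ$, and $f>0$ on $(E_m,E_M)\times\Omega_0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Case (a) is immediate. In case (b), $q_0$ does not depend on $x_2$, and by Lemma \ref{geom}(i) $q_0(K^\circ)$ is an open interval containing $q_0(\kappa_*)$. So $I^\circ q_0(K^\circ)$ contains $\fE$, and $Eq_0(K^\circ)$ meets $(E_m,E_M)$ for every $E\in I$.
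\end{proof}

For example, take $\beta=40^\circ$ and $c=14/820$, which correspond to the first design in \cite[section 6.2]{WM}. Take $\fE=[0.15,1]$\,\AA$^{-1}$, as for the phantoms of that paper, and $K=[-0.2,0.3]$. At the endpoints of $K$, equation \eqref{cos} gives $q_0\approx0.270$ and $q_0\approx0.030$. So the inclusion in (a) holds for any interval $I\subset[3.8,4.9]$\,\AA$^{-1}$, that is, for any energy window between about $47$ and $61$\,keV. The arrays must extend beyond $\Omega$ by about $2b\approx0.73$, which is $300$\,mm for a tunnel of $820$\,mm. With such a scanner, condition (V2) asks only that each point of unknown attenuation scatters at some $q\in\fE$.

\section{Conclusions and further work}
We have shown that the single scatter data of the portal scanner determine both the differential cross section and an arbitrary energy dependent attenuation, under the conditions of Definition \ref{vis}. The uniqueness is global and the stability is H\"older with every exponent below one. Thus, in this model, attenuation correction does not require a transmission scan. The scatter data also give stable access to $\mu$ in a geometry where transmission data do not. Remark \ref{sharpness} shows that this stability depends on the sharp edge of the fan, which is a point to consider in the design of the sources.

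Our theorem assumes smooth coefficients, while the linear results of \cite{WM} hold in $L^2$. It does not cover jumps across material boundaries, Bragg peaks modeled as delta functions, or unknown attenuation at points which do not scatter. The constants come from compactness arguments and are not explicit. Multiple scattering, which destroys the property \eqref{causal}, and non-parallel collimators in three dimensions also remain open.

\appendix
\section{Calculations for the Bragg angle}\label{app}
Here we prove Lemma \ref{geom}. The angle $2\theta$ between the directions $(b',1,0)$ and $(\kappa',1,c)$ satisfies
\begin{equation}\label{cos}
\cos2\theta=\frac{1+b'\kappa'}{\sqrt{1+b'^2}\sqrt{1+c^2+\kappa'^2}},\qquad\vp=\frac12\log\frac{1-\cos2\theta}2.
\end{equation}
At the site $\vx-r\ve$ we have $b'=b-r/p_-$ and $\kappa'=\kappa+r/p_+$. For $r=0$ and $\kappa<b$ the two directions differ, so $\vp_0$ and $\vp_1$ are real analytic.

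\subsection{The function $\vp_0$}
Write $\kappa=\sqrt{1+c^2}\tan\gamma$ with $|\gamma|<\pi/2$. Let $\gamma_0=\arctan(b\sqrt{1+c^2})$ and $\vartheta=\gamma_0-\gamma$. For $\kappa<b$ we have $0<\vartheta<\pi$, and \eqref{cos} becomes
\begin{equation}\label{phi0}
\vp_0=\frac12\log\frac{1-k\cos\vartheta}2,\qquad k=\sqrt{\frac{1+b^2(1+c^2)}{(1+b^2)(1+c^2)}}\in(0,1].
\end{equation}
Thus $\partial_\vartheta\vp_0>0$. As $\partial_\kappa\vartheta<0$, this proves (i).

In the same variable, $|\vv_\kappa|/(a_0+a_1\kappa)=1/(a_2\cos\vartheta+a_3\sin\vartheta)$ for some $a_2,a_3\in\mathbb C$. Suppose that $H''=aH'$ on an interval. Then $H$ agrees there with an entire function $\tilde H$. Formula \eqref{phi0} extends $\vp_0$ to a real analytic function of $\vartheta\in(0,2\pi)$. By analytic continuation,
$$(a_2\cos\vartheta+a_3\sin\vartheta)\,\tilde H(\vp_0(\vartheta))=1,\qquad0<\vartheta<2\pi.$$
But $\vp_0$ takes the same value at $\vartheta=\pi/2$ and $\vartheta=3\pi/2$, while the first factor changes sign. This contradiction proves (iii).

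\subsection{The function $\vp_1$}
Differentiating \eqref{cos} in $r$ at $r=0$ gives
$$\vp_1=-\frac1{2(1-\cos2\theta)}\left(\frac{b-\kappa}{p_-\ell_0^3|\vv_\kappa|}+\frac{b(1+c^2)-\kappa}{p_+\ell_0|\vv_\kappa|^3}\right).$$
If $c>0$, this expression is real analytic for all $\kappa\in\R$. It is negative for $\kappa<b$ and positive for $\kappa>b(1+c^2)$, so it is not constant on any interval. If $c=0$, the bracket has a simple zero at $\kappa=b$, where $1-\cos2\theta$ has a double zero. Then $\vp_1$ is unbounded on $(-\infty,b)$. This proves (ii).

\end{document}
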